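\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{When is a sample of cells an independent sample?\\ A sharp threshold, and the recovery of growth and division beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Statistical methods for size-structured populations treat the measured cells as independent draws from the stable size distribution, although the cells are relatives. We determine when this is correct. Consider a colony of about $Z$ cells of bounded size, with Malthus parameter $\lambda$ and spectral gap $\gamma$, and measure $n$ of them at resolution $\sigma\to0$. The total variation distance to an independent sample goes from $0$ to $1$ at
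$$n_\star=\min\big\{Z^{2\gamma/\lambda},\ Z\sqrt{\sigma+1/Z}\big\},$$
up to an explicit logarithmic factor in the first term. The upper bound on the distance is nonasymptotic and holds for a general class of branching populations with hidden traits. Above the threshold, dependence carries new information. With exact sizes, the growth law and the division rate cannot be estimated jointly if $n\ll\sqrt Z$. If $n\gg\sqrt Z$ and division sizes vary by a factor of at most four, one unlabelled snapshot identifies both. When this factor is less than two we give closed-form estimators. Under fast mixing they recover a division rate of smoothness $s$ at the rate $(n^2/Z)^{-s/(2s+3)}$, which we show to be minimax when a vanishing fraction of the colony is measured.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
Cells that grow at speed $g(x)$ and split into equal halves at rate $B(x)$ are described, on average, by the growth-fragmentation equation
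\begin{equation}\label{pde}
\partial_t\mathsf n(t,x)+\partial_x\big(g(x)\mathsf n(t,x)\big)+B(x)\mathsf n(t,x)=4B(2x)\mathsf n(t,2x).
\end{equation}
For large $t$ the solution is nearly proportional to $e^{\lambda t}N(x)$, where
\begin{equation}\label{eig}
(gN)'(x)+\big(\lambda+B(x)\big)N(x)=4B(2x)N(2x),\qquad N\ge0,\quad \int N=1 .
\end{equation}
Perthame and Zubelli \cite{PZ} proposed to recover $B$ from $N$ through \eqref{eig}. Doumic, Hoffmann, Reynaud-Bouret and Rivoirard \cite{DHRR} turned this into a statistical problem and estimated $B$ at the rate $n^{-s/(2s+3)}$ from $n$ measured sizes. Their analysis rests on two hypotheses.

The first is that the sizes are independent with density $N$. This has become the standard model for snapshot data \cite{DH,DOR,HPRT}. It is not literally true, since the cells lie on one genealogical tree. The survey \cite{DH} points this out and suggests that it may hold approximately for certain linear statistics.

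The second is that $g$ is known up to a constant factor. Within the independent model some such hypothesis is unavoidable, because \eqref{eig} is one equation for two functions. The classical remedy of Collins and Richmond \cite{CR} is to measure newborn and dividing cells separately.

We show that these hypotheses are linked. Up to a sharp sample size, the first one is correct for all statistics at once. When it fails because sisters enter the sample together, the second one is no longer needed. We work in the classical setting of Diekmann, Heijmans and Thieme \cite{DHT}, where cells divide at sizes between $a$ and $b$, with $0<a<b<\infty$.

\begin{assumption}[Analytical assumptions]\label{as1}\
\begin{enumerate}
\item The function $g$ is continuous and positive on $[a/2,b]$.
\item The function $B$ vanishes on $[0,a]$ and is continuous and positive on $(a,b)$. The function $S(x)=\exp(-\int_{a/2}^xB/g)$ tends to $0$ at $b$, and $f=-S'$ is a bounded probability density.
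\item We have $g(2x)<2g(x)$ for $x\in[a/2,b/2]$.
\end{enumerate}
\end{assumption}
Throughout the paper we write
$$G(x)=\int_{a/2}^x\frac{dy}{g(y)},\qquad \theta(z)=G(z)-G(z/2),\qquad \zeta=G(b).$$
No cell lives longer than $\zeta$, and the third condition says that $\theta'>0$ on $[a,b]$. That condition excludes $g(x)=x$, for which \eqref{pde} has no stable profile \cite{DHT,BDG}. Exponential growth with individual variability is covered by Theorem \ref{general}.

\subsection{The statistical approach}
The colony starts from one cell. Cells grow and divide independently, and $Z_T$ of them are alive at time $T$. This number is of order $e^{\lambda T}$. Each living cell is measured with probability $p$, independently of the others, as when an aliquot is taken. The sample size $\hat n$ is then of order
$$n=pe^{\lambda T}.$$
Sizes are rounded to a grid of mesh $\sigma\in[0,1]$, and $\sigma=0$ means that they are exact. We observe the unordered values $Y_1,\dots,Y_{\hat n}$ and nothing else. Both $p$ and $\sigma$ may depend on $T$, and limits are taken as $T\to\infty$.

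Let $\pi$ be the law of a rounded draw from $N$. Let $\Delta_T$ be the total variation distance between the law of the data and the law of a sample that has the same random size, but independent entries of law $\pi$.

Our analysis has three steps.
\begin{enumerate}
\item We cut the tree a fixed time before $T$, so that the sample is a superposition of many small independent families. An entropy inequality compares this superposition with a Poisson process, even when many families contribute several cells.
\item We compare the random intensity of that process with a multiple of $N$. This is where the spectral gap enters.
\item For exact sizes, we show that the only visible trace of the families is the equality of the sizes of sisters. The density of these ties satisfies a second equation, which we solve together with \eqref{eig}.
\end{enumerate}

\subsection{Thresholds and rates of convergence}
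The renormalized solution of \eqref{pde} converges at speed $(1+t)^ke^{-\gamma t}$. Here $\gamma>0$ is the spectral gap and $k+1$ is the size of the largest Jordan block at the edge of the gap; see Section \ref{s:general}. Set
\begin{equation}\label{vT}
v_T=\begin{cases}e^{-\lambda T}&\text{if }2\gamma>\lambda,\\ (1+T)^{2k+1}e^{-\lambda T}&\text{if }2\gamma=\lambda,\\ (1+T)^{2k}e^{-2\gamma T}&\text{if }2\gamma<\lambda,\end{cases}
\qquad n_\star=\min\Big\{\frac1{v_T},\ e^{\lambda T}\sqrt{\sigma+e^{-\lambda T}}\Big\}.
\end{equation}

\begin{theorem}[Threshold for independence]\label{threshold}
Suppose that Assumption \ref{as1} holds.
\begin{enumerate}
\item[(i)] We have $\Delta_T\le C\sqrt{n/n_\star}$, where $C$ depends only on $(g,B)$. If exactly $n$ cells are drawn without replacement and $n/n_\star\to0$, the total variation distance between the law of the sample and $\pi^{\otimes n}$ tends to $0$.
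\item[(ii)] Suppose that $\sigma\to0$, and that $T^{4k+2}\sigma\to0$ in the case $2\gamma=\lambda$. If $n/n_\star\to\infty$, then $\Delta_T\to1$.
\end{enumerate}
\end{theorem}

We now take exact sizes and treat both $g$ and $B$ as unknown. The parameter $\lambda$ only fixes the unit of time, and we regard it and $p$ as known. The relevant sample size is the order of the number of sampled pairs of sisters,
$$m=p^2e^{\lambda T}=n^2e^{-\lambda T}.$$
Section \ref{s:est} defines estimators $\hat g,\hat B$ on an interval $I=[a,b']\subset[a,b)$. It also defines a class $\mathcal M(L)$ of models with $b<2a$ and $2\gamma>\lambda$, in which $B$ has H\"older smoothness $s$ and $g$ has smoothness $s+1$. We write $\|\cdot\|_I$ for the norm of $L^2(I)$.

\begin{theorem}[Growth and division from one snapshot]\label{joint}
Let $\sigma=0$, and consider models that satisfy Assumption \ref{as1} with a given $\lambda$.
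\begin{enumerate}
\item[(i)] There are two models, with different $g$ and different $B$, for which the laws of a sample of exactly $n$ cells are at total variation distance $o(1)$ whenever $n^2e^{-\lambda T}\to0$.
\item[(ii)] If $m\to\infty$, then for any two distinct models with $b\le4a$ the total variation distance between the laws of the data tends to $1$.
\item[(iii)] If $m\to\infty$, then uniformly over $\mathcal M(L)$,
$$\|\hat B-B\|_I=O_{\PP}\big(m^{-\frac{s}{2s+3}}\big),\qquad \|\hat g-g\|_I=O_{\PP}\big(m^{-\frac{s+1}{2s+3}}\big).$$
\item[(iv)] Suppose that $p\to0$, that $m/T^{2s+3}\to\infty$, and that $L$ is large enough. There is $c>0$ such that
$$\liminf_{T\to\infty}\ \inf_{\tilde B}\ \sup_{\mathcal M(L)}\PP\big(\|\tilde B-B\|_I\ge c\,m^{-\frac{s}{2s+3}}\big)\ge\tfrac12,$$
where the infimum is over all estimators. The same holds for $g$ with exponent $\frac{s+1}{2s+3}$.
\end{enumerate}
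\end{theorem}

\subsection{Remarks and comparison to other works}
1) Below $n_\star$, every statement in probability about the independent model is also true for the colony. This includes rates, levels of tests and coverage of confidence sets. The constants are uniform (Theorem \ref{general}), so lower bounds transfer as well, and the two experiments are asymptotically equivalent in the sense of Le Cam. In particular, the rate of \cite{DHRR} holds in probability for the colony whenever their assumptions and ours are both met.

2) For $p=1$ we have $m=n$. Theorem \ref{joint}(iii) then gives the rate of \cite{DHRR} without knowledge of the growth law, whereas the independent model would not even allow consistency. The estimator uses no tracking and no genealogy, unlike those of \cite{DHKR,HO}. The general idea that correlations between relatives reveal dynamics appears in \cite{HDS}, where the pedigree is observed.

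3) The law of one sampled individual is studied in \cite{Ma}. Fluctuations of linear statistics, with their change of regime at $2\gamma=\lambda$, go back to Kesten and Stigum \cite{KS}; the closest statistical work is that of Hoffmann and Olivier \cite{HO} on age-dependent division. Our Lemma \ref{moments} is a bound of this classical type. Such results concern one test function at a time and do not give the joint law of a growing sample. For exact sizes, the threshold for that joint law changes regime at $4\gamma=\lambda$.

4) Urn estimates \cite{St,DF} compare the sample with independent draws from the histogram of the colony itself; see \cite{HN} for a recent extension. Passing from that histogram to $\pi$ requires $n\ll\sigma Z_T$, which misses the threshold $\sqrt\sigma Z_T$. We use instead the method of Kontoyiannis, Harremo\"es and Johnson \cite{KHJ} for sums of integer variables, and adapt it to point processes in Lemma \ref{poisson}.

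5) Our results have limits. Sizes are bounded, while \cite{DHRR} allows the half-line. Theorem \ref{joint} relies on exactly equal division and deterministic growth, which are features of \eqref{pde}; Theorem \ref{general} does not. Our estimators use the value of $s$, and we prove no lower bound for fixed $p$.

\medskip
Section \ref{s:constr} states the two approximation results and constructs the estimators. Section \ref{s:ill} shows on an explicit family that both regimes of mixing occur. Section \ref{s:proofs} contains the proofs.

\section{Construction and properties of the approximations and estimators}\label{s:constr}
\subsection{Approximation by an independent sample}\label{s:general}
In this subsection cells have a state in a standard Borel space $E$. The state may include age, growth rate or other hidden traits. Let $\cZ_t$ be the point measure of the states at time $t$, let $Z_t$ be its mass, and let $\cF_t$ be the history. We assume the branching property: given $\cF_t$, the living cells found independent copies of the process, started from their states. The mean semigroup $M_t(x,\cdot)=\E_x\cZ_t$ is assumed jointly measurable.

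\begin{assumption}[Assumption on the branching population]\label{as2}
The map $t\mapsto Z_t$ is nondecreasing. There are constants $A,R>0$ and a probability $\mathfrak m$ on $E$ such that, for every initial state $x$,
$$2\le Z_R\le A\quad\text{a.s.},\qquad A^{-1}\mathfrak m\le M_R(x,\cdot)\le A\,\mathfrak m .$$
\end{assumption}

\begin{prop}\label{check}
Under Assumption \ref{as1}, take as state the pair $(\xi,y)$ of birth size and current size. Then Assumption \ref{as2} holds for some $R>3\zeta$.

It also holds for the following model, in which the third condition of Assumption \ref{as1} may be dropped. Each cell carries a factor $\tau\in[\tau_-,\tau_+]\subset(0,\infty)$, grows at speed $\tau g$ and divides at rate $\tau B$. Given the mother's factor, each daughter draws her own from a density on $[\tau_-,\tau_+]$ that lies between two fixed positive constants.
\end{prop}

We recall some standard consequences of Assumption \ref{as2}. By Birkhoff's theorem (\cite{Bi}, or \cite[Theorem III.10.1]{Ha}), a kernel with such two-sided bounds has a unique eigen-probability $\cN$. It also has an eigenfunction $\phi$ that is bounded above and below, with $\cN(\phi)=1$, and its normalized powers converge geometrically to $\phi\otimes\cN$. Since the $M_t$ commute, $\cN M_t=e^{\lambda t}\cN$ and $M_t\phi=e^{\lambda t}\phi$ for some $\lambda>0$. In particular $\E_xZ_t\asymp e^{\lambda t}$ and $M_R(x,\cdot)\asymp\cN$, uniformly in $x$.

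Put $U_t=e^{-\lambda t}M_t-\phi\otimes\cN$, acting on bounded functions, and define $\gamma=-\lim t^{-1}\log\|U_t\|\in(0,\infty]$. The operator $M_{2R}$ is compact, because it factors through the Hilbert--Schmidt operator $M_R$ on $L^2(\mathfrak m)$. If $\gamma<\infty$, the peripheral spectral subspace of $U_{2R}$ is therefore finite-dimensional, and $U_t$ acts on it as a matrix exponential. Let $k+1$ be the size of its largest Jordan block. Then
\begin{equation}\label{gap}
\|U_t\|\le C_0(1+t)^ke^{-\gamma t}.
\end{equation}
Moreover there are a number $\mu$ with $\Re\mu=\lambda-\gamma$ and bounded complex functions $\psi$ and $\psi_0\ne0$, in the range of $M_R$, such that
\begin{equation}\label{mode}
\cN(\psi)=0,\qquad M_t\psi_0=e^{\mu t}\psi_0,\qquad t^{-k}e^{-\mu t}M_t\psi\to\psi_0\ \text{ uniformly}.
\end{equation}
If $\gamma=\infty$, we use \eqref{gap} with any finite exponent larger than $\lambda/2$.

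A sampled cell in state $x$ now yields a measurement of law $Q(x,\cdot)$ in a standard Borel space, independently of the other cells. We put $\pi=\cN Q$ and define $n$, $v_T$ and $\Delta_T$ as before. Let $D$ be the mass of a finite measure $\nu$ such that $Q(x,\cdot)\le\nu$ for all $x$, and let $D=\infty$ if there is none. Thus $D$ counts the values that the instrument can distinguish. For a bounded trait, rounding at mesh $\sigma$ and Gaussian errors of standard deviation $\sigma$ both allow $D\le C/\sigma$.

\begin{theorem}\label{general}
Under Assumption \ref{as2}, for all $T$, $p$ and $Q$,
$$\Delta_T\le C\Big(\sqrt{nv_T}+p\sqrt{\min(D,e^{\lambda T})}\Big).$$
The constant $C$ depends only on $A$, $R$, $\lambda$ and the constants in \eqref{gap}.
\end{theorem}

At a fixed resolution, and when $2\gamma>\lambda$, any vanishing fraction of the colony is thus an independent sample.

\subsection{Exact sizes: single cells and twins}
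We return to Assumption \ref{as1}. If the population has mean measure $e^{\lambda t}\cN$, cells of size $\xi$ are born at rate $4e^{\lambda t}(BN)(2\xi)$. Following them along the flow gives
\begin{equation}\label{cN}
\cN(\xi,y)=\frac{4(BN)(2\xi)}{g(y)}\,e^{-\lambda(G(y)-G(\xi))}\,\varpi(\xi,y)\,1_{\xi\le y},\qquad \varpi(\xi,y)=\frac{S(y)}{S(\xi)} .
\end{equation}
The size marginal $N$ solves \eqref{eig}, vanishes at $a/2$ and $b$, and is positive in between.

We call a living cell a \emph{twin} if her sister has not yet divided. A cell in state $(\xi,y)$ is a twin with probability $\varpi(\xi,y)$, so twins have density $N_2(y)=\int\varpi\,\cN\,d\xi$. By \eqref{cN},
\begin{equation}\label{eig2}
(gN_2)'(x)+\big(\lambda+2B(x)\big)N_2(x)=4B(2x)N(2x).
\end{equation}
Twins have the same size. Almost surely there are no other ties, because $\theta'>0$; see \eqref{clock} below.

For $T\ge R$, let $\Gamma=\E[\cZ_T\mid\cF_{T-R}]$ and let $|\Gamma|$ be its mass.

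\begin{prop}\label{twins}
Suppose that Assumption \ref{as1} holds and that $\sigma=0$. Record separately the values that occur once in the sample and those that occur twice. This pair of point processes is within total variation distance $C\sqrt{nv_T}$ of a pair which, given $|\Gamma|$, consists of independent Poisson processes with intensities
$$p|\Gamma|\,(N-pN_2)\qquad\text{and}\qquad \tfrac12p^2|\Gamma|\,N_2 .$$
\end{prop}

When $2\gamma>\lambda$, this describes the data for every $p\to0$. The sample may then contain very many cousins, aunts and nieces, but these relations cannot be detected.

\subsection{Inversion of the two equations}
Let $r=N_2/N$ be the proportion of twins at a given size, and let $F(x)=\int_0^xN$.

\begin{prop}\label{invert}
Suppose that Assumption \ref{as1} holds. The triple $(\lambda,N,N_2)$ determines $(g,B)$ up to at most one real parameter, and determines it completely if $b\le4a$. If $b\le2a$, then $r=S$, and on $[b/2,b)$
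\begin{equation}\label{formula}
g=\frac{rV}{N},\qquad B=-\frac{r'V}{N},\qquad\text{where}\quad V(x)=\lambda\Big(2-F(a)-\int_a^x\frac Nr\Big).
\end{equation}
In that case $(gN)(x)=4\lambda-\lambda F(x)-2\lambda F(2x)-2(gN)(2x)$ on $[a/2,b/2]$.
\end{prop}

\subsection{Estimation of $g$ and $B$}\label{s:est}
Fix $a<b<2a$, $\lambda>0$, $s\ge1$ and $I=[a,b']$ with $a<b'<b$. Fix also a compact interval $I'\subset(b/2,b)$ that contains $I$ in its interior. The class $\mathcal M(L)$ consists of the models that satisfy Assumption \ref{as1} with these values of $a,b,\lambda$, and such that:
\begin{itemize}
\item the H\"older norms $\|g\|_{C^{s+1}(I')}$ and $\|B\|_{C^s(I')}$ are at most $L$;
\item the functions $g$, $1/g$, $f$, $1/\theta'$ and the constants $A,R$ of Proposition \ref{check} are at most $L$;
\item $\|U_t\|\le Le^{-(\lambda/2+1/L)t}$ for all $t$.
\end{itemize}
Let $K$ be a smooth compactly supported kernel of order greater than $s+1$. Put $h=m^{-1/(2s+3)}$ and $K_h=h^{-1}K(\cdot/h)$. Call an index $i$ \emph{tied} if the value $Y_i$ occurs twice, and set
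$$\hat N(x)=\frac1{\hat n}\sum_iK_h(x-Y_i),\qquad \hat N_2(x)=\frac1{p\hat n}\sum_{i\text{ tied}}K_h(x-Y_i),\qquad \hat F=\frac1{\hat n}\sum_i1_{Y_i\le a}.$$
We define $\hat g$ and $\hat B$ on $I$ by substituting $\hat N$, $\hat N_2/\hat N$ and $\hat F$ for $N$, $r$ and $F(a)$ in \eqref{formula}. If a denominator vanishes on $I$, we set them to $0$.

\section{An explicit illustration}\label{s:ill}
Suppose that $b\le2a$. Every cell then passes through the size $a$ before it divides. If it divides at size $z$, its daughters pass through $a$ a time $\theta(z)$ after it did. Let $\rho$ be the density of $\theta(z)$ when $z$ has density $f$. As in \cite{DHT}, the spectrum is governed by the equation
\begin{equation}\label{lotka}
2\hat\rho(\mu)=1,\qquad \hat\rho(\mu)=\int e^{-\mu t}\rho(t)\,dt ;
\end{equation}
see Lemma \ref{renewal}. We take $g\equiv1$, so that $\theta(z)=z/2$.

\subsection{A rapidly mixing colony}\label{s:fast}
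Let $f$ be uniform on $[2,4]$, so that $\rho$ is uniform on $[1,2]$. Jensen's inequality gives $\lambda\ge\frac23\log2>0.46$. A root of \eqref{lotka} with $\Re\mu\ge0.2$ satisfies
$$|\mu|=2|e^{-\mu}-e^{-2\mu}|\le2(e^{-0.2}+e^{-0.4})<3.$$
If its imaginary part $\omega$ were nonzero, the numbers $e^{-i\omega t}$, $t\in[1,2]$, would lie on an arc shorter than a half-circle and not containing $1$. Then $\hat\rho(\mu)$ could not be positive. Hence $\lambda$ is the only root with $\Re\mu\ge0.2$, and Lemma \ref{renewal} gives
\begin{equation}\label{fast}
\|U_t\|\le Ce^{-0.55\lambda t}.
\end{equation}
By Rouch\'e's theorem, this property of the roots persists when $\rho$ is changed slightly in $L^1$, and $|1-2\hat\rho|$ stays bounded below on the line $\Re\mu=0.2$.

\subsection{A precisely dividing colony}
Let the division size be $z_0(1+\varepsilon X)$, where $X$ is a fixed bounded variable with mean $0$ and variance $1$. For $w=\mu z_0/2$, equation \eqref{lotka} reads $w-\varepsilon^2w^2/2+O(\varepsilon^3)=\log2+2\pi ij$ with $j\in\mathbb Z$. Comparing the roots for $j=0$ and $j=1$ gives
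$$\frac{2\gamma}\lambda\le\frac{4\pi^2}{\log2}\,\varepsilon^2+O(\varepsilon^3).$$
The threshold is therefore an arbitrarily small power of the colony size when division is precise. The table gives indicative orders of magnitude for $Z=10^9$ cells. It uses the leading term above as the value of $2\gamma/\lambda$ and ignores all constants.

\begin{center}
\begin{tabular}{lccc}
 & $2\gamma/\lambda$ & $n_\star$ for $\sigma=0$ & $n_\star$ for $\sigma=10^{-2}$\\ \hline
$\varepsilon=0.05$ & $0.14$ & $20$ & $20$\\
$\varepsilon=0.10$ & $0.57$ & $3\cdot10^4$ & $10^5$\\
Section \ref{s:fast} & $>1$ & $3\cdot10^4$ & $10^8$
\end{tabular}
\end{center}

\section{Proofs}\label{s:proofs}
Section \ref{p1} proves the results of Section \ref{s:constr}, and Section \ref{p2} deduces Theorems \ref{threshold} and \ref{joint}. Both use the three lemmas of Section \ref{p3}. The letters $C$ and $c$ denote positive constants that may change from line to line and do not depend on $T$, $p$ or $\sigma$. We write $\Poi(\Lambda)$ for the law of a Poisson process with intensity $\Lambda$. We use freely Pinsker's inequality and the bound
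\begin{equation}\label{klpoi}
\KL\big(\Poi(\Lambda)\,\|\,\Poi(\Lambda')\big)\le\int\Big(\frac{d\Lambda}{d\Lambda'}-1\Big)^2d\Lambda'.
\end{equation}

\subsection{Proofs of the results of Section \ref{s:constr}}\label{p1}

\subsubsection*{Proof of Proposition \ref{check}}
The sum of the sizes grows at exponential rate at most $\sup g(x)/x$, and each size is at least $a/2$. Hence $Z_t$ is bounded by a constant for each $t$. Also $Z_t\ge2$ for $t>\zeta$. We take $\mathfrak m$ proportional to $f(2\xi)S(y)1_{\xi\le y}\,d\xi\,dy$.

Condition on the first division. It occurs at a time $t_0\le\zeta$ and produces cells of size $\xi_0\le b/2$. Along a given line of descent, the next $j$ division sizes have density
$$\prod_{i=1}^j\frac{f(z_i)}{S(\xi_{i-1})}1_{z_i>\xi_{i-1}},\qquad \xi_i=z_i/2,$$
and every denominator lies in $[S(b/2),1]$. The last cell of the line is born at size $\xi=\xi_j$. Its size $y$ at time $t$ is given by
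\begin{equation}\label{clock}
G(y)=G(\xi_0)+t-t_0-\sum_{i=1}^j\theta(z_i).
\end{equation}
It is alive at that time with probability $S(y)/S(\xi)$, provided $\xi\le y<b$.

For fixed $t>3\zeta$, only boundedly many lines contribute, and all have $j\ge2$. Changing variables from $(z_1,z_j)$ to $(y,\xi)$ gives $M_t(x,\cdot)\le C\mathfrak m$.

For the lower bound, choose nondegenerate compact intervals $I_0,\dots,I_q\subset(a,b)$ such that $\min I_0>b/2$, $\min I_i>\frac12\max I_{i-1}$ and $\max I_q\le2a$. Keep only the lines with $l$ divisions in $I_0$, then one in each of $I_1,\dots,I_q$, and a last one at an arbitrary size $2\xi\in(a,b)$. All the constraints $z_i>\xi_{i-1}$ then hold. Equation \eqref{clock} prescribes a value of $\sum_{i\le l}\theta(z_i)$ that differs from $t$ by an amount bounded independently of $l$. For $l\ge2$ the density of this sum is continuous and positive in the interior of $l\,\theta(I_0)$. Taking $l$ large and $R$ the midpoint of that interval gives $M_R(x,\cdot)\ge c\,\mathfrak m$.

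In the second model, multiply $\mathfrak m$ by the uniform law of $\tau$ and replace $\zeta$ by $\zeta/\tau_-$. Equation \eqref{clock} becomes
$$t-t_0=\sum_{i=1}^j\frac{G(z_i)-G(\xi_{i-1})}{\tau_{i-1}}+\frac{G(y)-G(\xi)}{\tau_j}.$$
For $t>3\zeta$ the sum exceeds $\zeta$, so one of its boundedly many numerators is at least $c$. We change variables from the corresponding $\tau_{i-1}$ to $y$ and obtain the upper bound. For the lower bound we use the same lines and condition on the division sizes. The sum of the first $l$ terms has a density bounded below on compact subsets of $(J/\tau_+,J/\tau_-)$, where $J$ is the sum of their numerators. If $I_0$ is short, these intervals share a subinterval whose length tends to infinity with $l$. We take $R$ at its midpoint. \qed

\subsubsection*{Proof of Theorem \ref{general}}
We may assume $pA\le1/2$. We may also assume $T\ge R$, since otherwise $\Delta_T\le\PP(\hat n\ge1)\le pA$. Put $\chi=\|d\Gamma/d\cN-|\Gamma|\,\|_{L^2(\cN)}$. The function $x\mapsto dM_R(x,\cdot)/d\cN-M_R1(x)$ takes values in $L^2(\cN)$, is bounded, and has mean zero under $\cN$. Lemma \ref{moments} at time $T-R$ and Assumption \ref{as2} give
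\begin{equation}\label{Gamma}
\Gamma\asymp Z_{T-R}\,\cN,\qquad \E\chi^2\le Ce^{2\lambda T}v_T,\qquad \E|\Gamma|^{-1}\le Ce^{-\lambda T}.
\end{equation}

\emph{Step 1: the families.} Condition on $\cF_{T-R}$. The data form a sum of $Z_{T-R}$ independent point processes, one for each family, with total intensity $p\Gamma Q$.

Let $\Xi$ be one of them. Denote by $X_u$ the states at time $T$ of its at most $A$ cells, and by $\epsilon_u$ their sampling indicators. Suppose $D<\infty$ and write $Q(x,dy)=q(x,y)\nu(dy)$ with $q\le1$. Switching one $\epsilon_u$ from $1$ to $0$ shows that $\Xi$ has, in the sense of \eqref{pap}, the insertion intensity
$$\ell(y)=\frac p{1-p}\,\E\Big[\sum_u(1-\epsilon_u)q(X_u,y)\ \Big|\ \Xi\Big]\le2pA .$$
Let $\ell_0(y)$ be its value on $\{\Xi=0\}$. Since $\PP(\Xi\ne0)\le pA\le1/2$, we have $\ell_0\le2\E\ell$. Given the states and $\epsilon_u=0$, some other cell of the family is sampled with probability at most $pA$. Hence $\E[\ell1_{\Xi\ne0}]\le pA\,\E\ell$, and
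$$\Var\,\ell\le\E(\ell-\ell_0)^2\le2pA\,\E\big[(\ell+\ell_0)1_{\Xi\ne0}\big]\le6p^2A^2\,\E\ell .$$
By Lemma \ref{poisson}, the conditional law of the data has relative entropy at most $6A^2p^2D$ with respect to $\Poi(p\Gamma Q)$.

There is also a direct bound, valid for every $Q$. Let $\Lambda$ be the intensity of $\Xi$. The law of $\Xi$ and $\Poi(\Lambda)$ are both within $Cp^2$ of the law that gives one point in $dy$ with probability $\Lambda(dy)$ and no point otherwise. Summing over the families gives a distance of at most $Cp^2Z_{T-R}$.

Together, the two bounds show that the expected conditional distance to $\Poi(p\Gamma Q)$ is at most $Cp\sqrt{\min(D,e^{\lambda T})}$.

\emph{Step 2: the intensity.} By \eqref{klpoi}, \eqref{Gamma} and the Cauchy--Schwarz inequality,
\begin{equation}\label{step2}
\E\big\|\Poi(p\Gamma)-\Poi(p|\Gamma|\cN)\big\|_{TV}\le\E\sqrt{p\chi^2/|\Gamma|}\le C\sqrt{nv_T}.
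\end{equation}
Applying $Q$ to each point does not increase this distance. So the law of the data is within the announced bound of a mixture of the laws $\Poi(p|\Gamma|\pi)$. Under this mixture, the points are independent with law $\pi$ given their number. Replacing the law of that number by the true law of $\hat n$ at most doubles the bound. \qed

\subsubsection*{Proof of Proposition \ref{twins}}
Since $nv_T\ge p$, we may assume $pA\le1/2$. Condition on $\cF_{T-R}$. We record the data as points $(y,j)$, where $j\in\{1,2\}$ is the multiplicity of the size $y$. Sisters belong to the same family, so these points again form a sum of independent processes. Their intensities are
$$\Lambda_1(y)=p\int(1-p\varpi)\,\Gamma(d\xi,y)\ge cpZ_{T-R}N(y),\qquad \Lambda_2(y)=\frac{p^2}2\int\varpi\,\Gamma(d\xi,y)\ge cp^2Z_{T-R}N_2(y).$$
The Poisson process with these intensities is obtained from $\Poi(p\Gamma)$ by independent marking and thinning. In view of \eqref{step2}, it suffices to show that the data have relative entropy at most $Cp$ with respect to it.

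Consider one family, with marked sample $\Xi$. Its cells are labelled by a fixed finite set of binary words. For a label $w$, let $L_w$ be the number of daughters of $w$ alive at time $T$, and let $y_w$ be their size. For $i=1,2$ define
$$\alpha_{w,i}(y)\,dy=\PP\big(L_w=i,\ \text{no daughter of $w$ is sampled},\ y_w\in dy\ \big|\ \Xi\big).$$
We show below that these densities exist and that
\begin{equation}\label{alpha}
\E\int\frac{\alpha_{w,2}^2}{N_2}\le C,\qquad \E\int\frac{\alpha_{w,1}^2}{N}\le C.
\end{equation}
Switching off the indicators of the daughters of $w$ shows that $\Xi$ has insertion intensities
$$\ell(y,1)=\frac p{1-p}\sum_w(\alpha_{w,1}+2\alpha_{w,2})(y),\qquad \ell(y,2)=\frac{p^2}{(1-p)^2}\sum_w\alpha_{w,2}(y).$$
Since $N_2\le N$, Lemma \ref{poisson} and \eqref{alpha} then bound the relative entropy by $C(p+p^2)$, as required. In proving \eqref{alpha} we may assume that $w$ is not the founder of the family, because $R>2\zeta$.

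\emph{Two living daughters.} Let $\mathcal G$ be generated by the lives and indicators of all cells other than $w$ and her descendants. Let $\Xi'$ be the sample taken from $w$ and her descendants. Then $\Xi$ is a function of $(\mathcal G,\Xi')$. The event that defines $\alpha_{w,2}$ is contained in $\{\Xi'=0\}$, and $\PP(\Xi'=0\mid\mathcal G)\ge1/2$.

Given $\mathcal G$, the division size $z_w$ has a bounded density, and $G(y_w)+\theta(z_w)$ is known by \eqref{clock}. So $y_w$ has a bounded conditional sub-density, and $\alpha_{w,2}\le C$. Also $\E\alpha_{w,2}\le CN_2$, because $M_R(x,\cdot)\le C\cN$. This proves the first inequality in \eqref{alpha}.

\emph{One living daughter.} Here the other daughter has divided, and her descendants may be in the sample. We use coordinates in which $y_w$ can move while all other sizes stay fixed.

Condition on the division of the founder, and fix the shape $\mathsf t$ of the family tree at time $T$. For each cell $u$ that has divided, let $c_u$ be the right-hand side of \eqref{clock} for her daughters at time $T$. Then $c_u=c_{u^-}-\theta(z_u)$, where $u^-$ is the mother of $u$, and $c_u=G(y_u)$ if $u$ has a living daughter. The map $(z_u)\mapsto(c_u)$ is triangular and its Jacobian is bounded below in absolute value.

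Let $\mathbf c$ collect the $c_u$ other than $c_w$ and that of the founder. On the event that the shape is $\mathsf t$, the pair $(y_w,\mathbf c)$ therefore has a sub-density $\varphi(y,\mathbf c)$ supported in a fixed bounded set. The survival of the living daughter gives $\varphi\le CS(y)$. Her sister has divided, so $y\ge a$, and \eqref{cN} gives $S\le CN$ on $[a,b)$. With $\bar\varphi(\mathbf c)=\int\varphi(y,\mathbf c)\,dy$, we obtain
$$\int\bar\varphi(\mathbf c)\int\Big(\frac{\varphi(y,\mathbf c)}{\bar\varphi(\mathbf c)}\Big)^2\frac{dy}{N(y)}\,d\mathbf c\le C\iint\frac{\varphi(y,\mathbf c)}{\bar\varphi(\mathbf c)}\,dy\,d\mathbf c\le C .$$
When the living daughter is not sampled, $\Xi$ is a function of $\mathsf t$, $\mathbf c$ and the indicators. Jensen's inequality and a sum over the finitely many shapes give the second inequality in \eqref{alpha}. \qed

\subsubsection*{Proof of Proposition \ref{invert}}
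Let two models $(g,B)$ and $(\tilde g,\tilde B)$ share $(\lambda,N,N_2)$. They have the same $a$ and $b$, which are determined by the support of $N$. Put $J=(\tilde g-g)N$, $H=(\tilde B-B)N$ and $P(x)=4H(2x)$. Equations \eqref{eig} and \eqref{eig2} give $J'=P-H$ and $(rJ)'=P-2rH$. On $(a/2,b)$ these are equivalent to
\begin{equation}\label{down}
\Big(\frac Jr\Big)'=\frac{2r-1}{r^2}\,P,\qquad H=-r'\,\frac Jr+\frac{1-r}r\,P .
\end{equation}
On $(b/2,b)$ we have $P=0$, so $J/r$ is a constant $\kappa$ and $H=-\kappa r'$. Going down one octave at a time, \eqref{down} determines $J$ and $H$ linearly from $\kappa$. This proves the first claim.

Now let $b\le4a$. For $x\in(a,b/2)$ we have $2x>b/2$, so $P(x)=-4\kappa r'(2x)$. Moreover $r'=-rB/g\le0$ on $(b/2,b)$, by \eqref{eig} and \eqref{eig2}. Integrating $J'=P-H$ over $(a/2,b)$ gives $\int H=0$. Since $H$ vanishes below $a$ and $r(a)=1$,
$$0=\int_a^bH=J(a)+\int_a^bP=\kappa+\int_a^b\Big(1-\frac{2r-1}{r^2}\Big)P=\kappa\Big(1+4\int_{a<x<b/2}|r'(2x)|\,\frac{(1-r(x))^2}{r(x)^2}\,dx\Big).$$
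Hence $\kappa=0$.

If $b\le2a$, every birth size satisfies $S(\xi)=1$, so $r=S$. On $[b/2,b)$, equation \eqref{eig} reads $(gN/r)'=-\lambda N/r$. Integrating \eqref{eig} over $(a/2,b)$ and over $(a/2,a)$ gives $\int BN=\lambda$ and $(gN)(a)=\lambda(2-F(a))$. This proves \eqref{formula}. The last identity follows by integrating \eqref{eig} over $(a/2,x)$ and over $(a,2x)$. \qed

\medskip
We record one more fact about the case $b\le2a$. Any continuous solution of \eqref{eig} on $[a/2,b]$ that vanishes at $a/2$ satisfies $gN\propto Se^{-\lambda G}$ on $[b/2,b)$. This determines it on $[a/2,b/2]$, and continuity at $b/2$ reads $2\hat\rho(\lambda)=1$. Such a solution $(\lambda,N)$ is therefore unique.

\subsection{Proofs of Theorems \ref{threshold} and \ref{joint}}\label{p2}
We begin with linear statistics. Given $\cF_{T-R}$, the families are independent and have at most $A$ cells each. For a bounded function $\varphi$ of the measured size, it follows that
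\begin{equation}\label{cond}
\E\Big|\sum_i\varphi(Y_i)-p\Gamma(\varphi)\Big|^2\le Ap\,\E\Gamma(|\varphi|^2)\le Cn\int|\varphi|^2N.
\end{equation}
If $\sigma=0$, the sum over tied indices satisfies the same bound with $p^2\Gamma(\varpi\varphi)$ and $m$ in place of $p\Gamma(\varphi)$ and $n$. Put $W_T=e^{-\lambda T}|\Gamma|$. By \eqref{Gamma}, both $W_T$ and $1/W_T$ are bounded in probability, and for $\sigma=0$
\begin{equation}\label{lin}
\E\Big|\frac1n\sum_i\varphi(Y_i)-W_T\!\int\!\varphi N\Big|^2+\E\Big|\frac1m\sum_{i\text{ tied}}\varphi(Y_i)-W_T\!\int\!\varphi N_2\Big|^2\le C\Big(\frac1m+v_T\Big)\int|\varphi|^2N .
\end{equation}

\subsubsection*{Proof of Theorem \ref{threshold}}
Write $n_1=e^{\lambda T}\sqrt{\sigma+e^{-\lambda T}}$.

(i) Since $D\le C/\sigma$, Theorem \ref{general} gives $\Delta_T\le C(\sqrt{nv_T}+n/n_1)$. As $\Delta_T\le1$, this is the first claim. For a fixed sample size $n$, choose $p$ with $pe^{\lambda T}=\sqrt{nn_\star}$. Then $\Delta_T\to0$, and $\PP(\hat n\ge n)\to1$ by Lemma \ref{moments}. Keeping $n$ of the sampled cells at random gives a sample without replacement from the colony.

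(ii) Independent thinning shows that $\Delta_T$ is nondecreasing in $p$. It suffices to argue along subsequences on which either $n_1v_T\to0$ or $n_1v_T$ is bounded below.

\emph{First case: $n_1v_T\to0$.} After decreasing $p$, we may assume that $nv_T\to0$ and $n/n_1\to\infty$. Then $p\to0$, $np\to\infty$ and $\sqrt\sigma/p\to0$. By Proposition \ref{twins}, we may replace the data by the rounded Poisson model of that proposition. By Step 1 in the proof of Theorem \ref{general}, applied with $D=1$, we may replace the independent sample by a mixture of the laws $\Poi(p|\Gamma|\pi)$.

If $\sigma=0$, the first model has a tie with probability tending to $1$, and the second has none.

If $\sigma>0$, fix a compact interval in $(a/2,b)$. On it, $N$ and $N_2$ are bounded above and below. Group the bins that it contains into disjoint pairs $(\mathsf b,\mathsf b')$, whose number is of order $1/\sigma$. For each pair put
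$$w=\sigma\Big(\frac{1_{\mathsf b}}{\pi(\mathsf b)}-\frac{1_{\mathsf b'}}{\pi(\mathsf b')}\Big),\qquad\text{and let}\qquad \Sigma=\sum_w\sum_{i\ne i'}w(Y_i)w(Y_{i'}).$$
Then $\int wN=0$, and $|w|\asymp1$ on its support.

Give a Poisson point of multiplicity $j$ the weight $\bar w=jw$. In both models, $\bar w$ has integral zero against the intensity $\Lambda$. Given $|\Gamma|$, the sum of products over ordered pairs of distinct Poisson points therefore has mean $0$ and variance $2(\int\bar w^2d\Lambda)^2\le C(W_Tn\sigma)^2$. Different pairs of bins are independent, so these terms contribute $O_\PP(n\sqrt\sigma)$ to $\Sigma$.

In the independent model there is no other term. In the colony model each double point adds $2w^2$, for a total of exact order $np$ in probability. Comparing $\Sigma$ with $np^{1/2}\sigma^{1/4}$ separates the two laws.

\emph{Second case: $n_1v_T\ge c$.} Then $nv_T\to\infty$, and the hypothesis on $\sigma$ forces $2\gamma<\lambda$. We use $\psi$, $\psi_0$ and $\mu$ from \eqref{mode}. The two functions depend only on the current size, since they are in the range of $M_R$. By \eqref{mart}, the martingale $e^{-\mu t}\cZ_t(\psi_0)$ is bounded in $L^2$. Let $\mathcal W$ be its limit. We claim that
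\begin{equation}\label{lim}
T^{-k}e^{-\mu T}\,\Gamma(\psi)\to\mathcal W\quad\text{in }L^2 .
\end{equation}
Indeed, fix $t$. By \eqref{mode}, the conditional expectation of the left-hand side given $\cF_t$ tends to $e^{-\mu t}\cZ_t(\psi_0)$. By Lemma \ref{moments}, applied to each cell alive at time $t$, its expected conditional variance is at most $Ce^{-(\lambda-2\gamma)t}$. Letting $t\to\infty$ proves \eqref{lim}.

Next we show that $\mathcal W\ne0$ almost surely. Suppose first that $\mathcal W$ is $\PP_x$-a.s.\ constant for almost every initial size $x$. Conditioning on the first division size $z$ gives
$$2e^{-\mu G(z)}\psi_0(z/2)=e^{-\mu G(x)}\psi_0(x)\qquad\text{for a.e. }x\text{ and a.e. }z\in(\max(x,a),b).$$
So $e^{-\mu G}\psi_0$ is almost everywhere a constant $\kappa$, and $2\kappa e^{-\mu\theta(z)}=\kappa$ for almost every $z$. As $\mu\ne0$ and $\theta'>0$, we get $\kappa=0$. Then $\psi_0=e^{-\mu R}M_R\psi_0=0$, a contradiction.

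There is therefore a set $E_0$ with $\cN(E_0)>0$ and the following property. One of the real and imaginary parts of $\mathcal W$ has, for every initial state in $E_0$, no atom of mass greater than $1-c$. Given $\cF_t$, the variable $e^{\mu t}\mathcal W$ is the sum of independent copies of $\mathcal W$ started from the living cells. The Kolmogorov--Rogozin inequality \cite{Ro} states that a sum of independent real variables whose largest atoms have masses $a_i$ has no atom of mass greater than $C(\sum_i(1-a_i))^{-1/2}$. Hence $\PP(\mathcal W=0\mid\cF_t)\le C\cZ_t(E_0)^{-1/2}$. This tends to $0$ in probability by Lemma \ref{moments}, so $\PP(\mathcal W=0)=0$.

Finally, let $\psi^\sigma$ be the conditional expectation of $\psi$ under $N$ given the rounded size. It has mean zero and tends to $\psi$ in $L^2(N)$. By \eqref{Gamma},
$$|\Gamma(\psi^\sigma-\psi)|\le\chi\,\|\psi^\sigma-\psi\|_{L^2(N)}=o_\PP\big(e^{\lambda T}\sqrt{v_T}\big).$$
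With \eqref{cond}, \eqref{lim} and $nv_T\to\infty$, this shows that $|\sum_i\psi^\sigma(Y_i)|/(n\sqrt{v_T})$ tends to $|\mathcal W|>0$ in probability. For an independent sample the same statistic tends to $0$. Hence $\Delta_T\to1$. \qed

\subsubsection*{Proof of Theorem \ref{joint}}
(ii) By Proposition \ref{invert}, the two models have different pairs $(N,N_2)$. By \eqref{lin}, the statistics $\hat n^{-1}\sum_i\varphi(Y_i)$ and $(p\hat n)^{-1}\sum_{i\text{ tied}}\varphi(Y_i)$ converge in probability to $\int\varphi N$ and $\int\varphi N_2$. A suitable $\varphi$ gives a consistent test.

(iii) All the constants above are uniform over $\mathcal M(L)$, and $v_T=e^{-\lambda T}\le1/m$. Also $gN\le2\lambda$, so $N$ is uniformly bounded. On $I'$ we have $N=SV/g$ and $N_2=SN$, where $V'=-\lambda V/g$ and $V(a)\in[\lambda,2\lambda]$. Hence $N$ and $N_2$ are bounded in $C^{s+1}(I')$ and bounded below on $I'$.

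Apply \eqref{lin} to $K_h(x-\cdot)$, to its derivative, to $1_{[0,a]}$ and to the constant $1$. With the usual bias bound, this gives $\hat F-F(a)=O_\PP(m^{-1/2})$ and, for $j=0,1$,
$$\|(\hat N-N)^{(j)}\|_I+\|(\hat N_2-N_2)^{(j)}\|_I=O_\PP\big(h^{s+1-j}+(mh^{2j+1})^{-1/2}\big)=O_\PP(h^{s+1-j}).$$
The Sobolev space $H^1(I)$ embeds in $L^\infty(I)$. With probability tending to $1$, the functions $\hat N$ and $\hat N_2$ are therefore bounded in $H^1(I)$ and bounded below. On such a set, formula \eqref{formula} for $g$ is Lipschitz from $L^2\times L^2\times\mathbb R$ to $L^2$. The formula for $B$ is Lipschitz from $H^1\times H^1\times\mathbb R$ to $L^2$. Both rates follow.

\emph{Models with the same stable distribution.} Parts (i) and (iv) use one construction.

Choose a smooth $\theta$ on $[a,b]$ with $\theta'>0$, $\theta(z)=z/a$ near $a$, and $\theta(b)=2$. Define $g=1/G'$ by $G(x)=2x/a-1$ on $[a/2,a]$ and $G(z)=G(z/2)+\theta(z)$ on $[a,b]$. Choose a density $\rho\in C^\infty(\mathbb R)$ that is positive exactly on $(1,2)$ and close in $L^1$ to the uniform density. Put $f=(\rho\circ\theta)\theta'$ and $B=gf/S$. This smooth model satisfies \eqref{fast}. We multiply $g$ and $B$ by a constant to obtain the prescribed $\lambda$.

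Let $I_0\subset(a,b')$ be a nondegenerate compact interval. Let $\eta$ be smooth, supported in $I_0$ and small in $C^2$. On $[b/2,b)$ set
$$V_\eta=V+\lambda\eta,\qquad \frac N{r_\eta}=\frac Nr-\eta',\qquad g_\eta=\frac{r_\eta V_\eta}N,\qquad B_\eta=-\frac{r_\eta'V_\eta}N .$$
On $[a/2,b/2]$ set $B_\eta=0$ and $\big((g_\eta-g)N\big)(x)=-2\big((g_\eta-g)N\big)(2x)$.

The coefficients change only on $I_0\cup\frac12I_0$, by a uniformly small amount, so Assumption \ref{as1} still holds. On $[b/2,b)$ we have $(g_\eta N)'+B_\eta N=r_\eta V_\eta'=-\lambda N$. On $[a/2,b/2]$ it follows that $((g_\eta-g)N)'(x)=4((B_\eta-B)N)(2x)$. Thus $(\lambda,N)$ solves \eqref{eig} for the new coefficients. By uniqueness, every model of this family has the same $\lambda$ and $N$. Its twin density is $r_\eta N$, because $B_\eta/g_\eta=-r_\eta'/r_\eta$.

The new density $\rho_\eta$ is uniformly bounded and close to $\rho$ in $L^1$. By Section \ref{s:fast} and Lemma \ref{renewal}, the bound \eqref{fast} holds uniformly in $\eta$. The constants in the proofs of Propositions \ref{check} and \ref{twins} are uniform as well.

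(i) Take the base model and one fixed $\eta\ne0$, chosen as below with a small fixed $h$, so that both coefficients change. The two models have the same $N$, and $n_\star=e^{\lambda T/2}$ for both. Apply Theorem \ref{threshold}(i).

(iv) Let $h=m^{-1/(2s+3)}$, and let $\Psi\ne0$ be smooth with support in $(0,1)$. Place $d\asymp1/h$ disjoint intervals $[x_j,x_j+h]$ in $I_0$. For $\omega\in\{0,1\}^d$ and a small $\kappa>0$, put
$$\eta_\omega(x)=\kappa h^{s+2}\sum_{j=1}^d\omega_j\Psi\Big(\frac{x-x_j}h\Big).$$
These functions are bounded in $C^{s+2}$ and tend to $0$ in $C^2$. The corresponding models therefore belong to $\mathcal M(L)$ for large $L$ and $T$. Uniformly on $I$,
$$g_{\eta_\omega}-g=\frac{r^2V}{N^2}\,\eta_\omega'+o(h^{s+1}),\qquad B_{\eta_\omega}-B=-\frac{r^2V}{N^2}\,\eta_\omega''+o(h^{s}),\qquad |r_{\eta_\omega}-r|\le C\kappa h^{s+1}.$$
By the Varshamov--Gilbert lemma \cite{Ts}, there is $\Omega\subset\{0,1\}^d$ with $\log|\Omega|\ge cd$ whose elements differ pairwise in at least $d/8$ places. In $L^2(I)$, the division rates indexed by $\Omega$ are separated by $c\kappa h^s$ and the growth laws by $c\kappa h^{s+1}$.

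By Proposition \ref{twins}, we may replace the data by the Poisson model at a cost of $C\sqrt p$ in total variation. By \eqref{klpoi}, we may also replace $|\Gamma|$ by the integer $\lceil|\Gamma|\rceil$ at the same cost.

Let $\omega$ be uniform on $\Omega$. The law of $\lceil|\Gamma|\rceil$ depends on $\omega$. But its mean is at most $Ce^{\lambda T}$, so its entropy is at most $CT$. Given this integer, we compare the two Poisson processes with those of the base model by \eqref{klpoi}. The mutual information between $\omega$ and the data is thus at most
$$CT+Cp^2e^{\lambda T}\kappa^2h^{2s+2}=CT+C\kappa^2/h .$$
Since $Th\to0$, this is at most $\frac14\log|\Omega|$ for small $\kappa$ and large $T$. By Fano's inequality, every guess of $\omega$ is then wrong with probability at least $2/3$. An estimator whose error is less than half the separation yields a correct guess. This proves both lower bounds. \qed

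\subsection{Technical lemmas}\label{p3}
\subsubsection*{Poisson approximation of a superposition}
Let $\nu$ be a $\sigma$-finite measure on a standard Borel space. We say that a point process $\Xi$ has \emph{insertion intensity} (or Papangelou intensity) $\ell(y)=\ell(\Xi,y)$ if, for every measurable $\Phi\ge0$,
\begin{equation}\label{pap}
\E\int\Phi(\Xi-\delta_y,y)\,\Xi(dy)=\E\int\Phi(\Xi,y)\,\ell(y)\,\nu(dy).
\end{equation}

\begin{lemma}\label{poisson}
Let $(\Xi_v)$ be finitely many independent point processes, each with a bounded number of points and with insertion intensity $\ell_v$. Put $\Lambda(y)=\sum_v\E\ell_v(y)$. Then the law $P$ of $\sum_v\Xi_v$ satisfies
$$\KL\big(P\,\|\,\Poi(\Lambda\nu)\big)\le\sum_v\int\frac{\Var\,\ell_v(y)}{\Lambda(y)}\,\nu(dy).$$
\end{lemma}
\begin{proof}
The relative entropy is the limit of those of the count vectors along a generating sequence of finite partitions. Fix one partition $(A_j)$, and discard the sets for which $\Lambda_j=\int_{A_j}\Lambda\,d\nu$ is zero. Let $\mathbf K$ be the count vector, and put $\mathsf L_j=\sum_v\int_{A_j}\ell_v\,d\nu$. By \eqref{pap} and independence,
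$$(k_j+1)\,\PP(\mathbf K=\mathbf k+e_j)=\E\big[\mathsf L_j1_{\mathbf K=\mathbf k}\big].$$
Let $\varphi$ be the density of $\mathbf K$ with respect to the product $\Pi$ of the Poisson laws with means $\Lambda_j$. The identity says that $\varphi(\mathbf k+e_j)=\varphi(\mathbf k)\,\E[\mathsf L_j\mid\mathbf K=\mathbf k]/\Lambda_j$. In particular $\varphi(\mathbf k+e_j)=0$ whenever $\varphi(\mathbf k)=0$.

The inequality of Bobkov and Ledoux \cite{BL}, in product form, states that for positive $\varphi$
$$\mathrm{Ent}_\Pi(\varphi)\le\sum_j\Lambda_j\int\frac{(\varphi(\cdot+e_j)-\varphi)^2}{\varphi}\,d\Pi .$$
We apply it to $\varphi+\varepsilon$ and let $\varepsilon\to0$. The relative entropy of $\mathbf K$ is then at most
$$\sum_j\frac{\Var\,\E[\mathsf L_j\mid\mathbf K]}{\Lambda_j}\le\sum_v\sum_j\frac1{\Lambda_j}\Var\int_{A_j}\ell_v\,d\nu\le\sum_v\int\frac{\Var\,\ell_v}{\Lambda}\,d\nu .$$
The last step is the Cauchy--Schwarz inequality on each $A_j$.
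\end{proof}

\subsubsection*{Moment inequalities}
\begin{lemma}\label{moments}
Suppose that Assumption \ref{as2} holds. Let $\Phi$ be a bounded function on $E$, with values in a separable Hilbert space, such that $\cN(\Phi)=0$. Uniformly in the initial state,
$$\E\|\cZ_t(\Phi)\|^2\le Ce^{2\lambda t}v_t\sup\|\Phi\|^2,\qquad \E Z_t^{-1}\le Ce^{-\lambda t}.$$
\end{lemma}
\begin{proof}
For any bounded $\Phi$, consider the martingale $\cZ_{t_j}(M_{t-t_j}\Phi)$ at the times $t_j=\min(jR,t)$. Given $\cF_{t_j}$, its next increment is a sum of $Z_{t_j}$ independent centred terms. Each has second moment at most $A^2\sup\|M_{t-t_{j+1}}\Phi\|^2$. Hence
\begin{equation}\label{mart}
\E\|\cZ_t(\Phi)\|^2\le C\sum_{j=0}^{\lceil t/R\rceil}e^{\lambda t_j}\sup\|M_{t-t_j}\Phi\|^2 .
\end{equation}
If $\cN(\Phi)=0$, then $\sup\|M_u\Phi\|\le e^{\lambda u}\|U_u\|\sup\|\Phi\|$. Inserting \eqref{gap} and summing gives the first bound.

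With $\Phi=1$, inequality \eqref{mart} gives $\E Z_t^2\le Ce^{2\lambda t}$. By the Paley--Zygmund inequality, there is $c\in(0,1)$ such that $\PP_x(Z_t\ge ce^{\lambda t})\ge c$ for all $x$ and $t$. Since $Z_{jR}\ge2^j$, the branching property gives
$$\PP\big(Z_t<ce^{\lambda(t-jR)}\big)\le(1-c)^{2^j}\qquad\text{for }jR\le t .$$
For $jR>t$ this event is empty. Summing over $j$ gives the second bound.
\end{proof}

\subsubsection*{The spectral gap when $b\le2a$}
\begin{lemma}\label{renewal}
Suppose that Assumption \ref{as1} holds with $b\le2a$. Every root $\mu\ne\lambda$ of \eqref{lotka} satisfies $\Re\mu\le\lambda-\gamma$. Conversely, let $0\le\beta<\lambda$, and suppose that $\lambda$ is the only root with $\Re\mu\ge\beta$. Then $\|U_t\|\le Ce^{-(\lambda-\beta)t}$, where $C$ depends only on upper bounds for $\lambda$, $A$, $R$, $\|\rho\|_2$ and $\sup_{\Re\mu=\beta}|1-2\hat\rho(\mu)|^{-1}$.
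\end{lemma}
\begin{proof}
Let $t_1$ be the time at which the daughters of the initial cell reach the size $a$. For a root $\mu$, put $\psi(x)=2\E_xe^{-\mu t_1}$. For $x\le a$ this equals $e^{-\mu(G(a)-G(x))}$. So $\psi(x)=2\E_x[e^{-\mu t_0}\psi(z/2)]$ for all $x$, where $t_0$ and $z$ are the time and size of the first division. Iterating over the boundedly many divisions before time $t$ gives $M_t\psi=e^{\mu t}\psi$. If $\mu\ne\lambda$, then $\cN(\psi)=0$ and $U_t\psi=e^{(\mu-\lambda)t}\psi$. This proves the first claim.

For the converse, start from one cell of size $a$. Later passages through $a$ occur at mean rate $u=\sum_{j\ge1}2^j\rho^{*j}$. The Laplace transform of $u-2\rho$ is $(2\hat\rho)^2/(1-2\hat\rho)$. It tends to $0$ at infinity in vertical strips, and it is integrable on the line $\Re\mu=\beta$ by Plancherel's identity. Moving the line of inversion across the simple pole at $\lambda$ gives a constant $u_0$ such that $|u(t)-u_0e^{\lambda t}|\le Ce^{\beta t}$ for $t>\zeta$.

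Now attach each living cell to the passage of her mother through $a$. For $|\Phi|\le1$ and $t>4\zeta$,
$$M_t\Phi(x)=2\,\E_x\int_0^{2\zeta}u(t-t_1-t')\,\bar\Phi(t')\,dt' .$$
Here $\bar\Phi(t')$ is the expected sum of $\Phi$ over the living daughters of a cell, a time $t'$ after her passage, so that $|\bar\Phi|\le2$. Thus $e^{-\lambda t}M_t\Phi$ converges uniformly at speed $e^{-(\lambda-\beta)t}$. Its limit is necessarily $\phi\,\cN(\Phi)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDG} E.~Bernard, M.~Doumic and P.~Gabriel, Cyclic asymptotic behaviour of a population reproducing by fission into two equal parts, \emph{Kinet. Relat. Models} 12 (2019).
\bibitem{Bi} G.~Birkhoff, Extensions of Jentzsch's theorem, \emph{Trans. Amer. Math. Soc.} 85 (1957).
\bibitem{BL} S.~Bobkov and M.~Ledoux, On modified logarithmic Sobolev inequalities for Bernoulli and Poisson measures, \emph{J. Funct. Anal.} 156 (1998).
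\bibitem{CR} J.~F.~Collins and M.~H.~Richmond, Rate of growth of \emph{Bacillus cereus} between divisions, \emph{J. Gen. Microbiol.} 28 (1962).
\bibitem{DF} P.~Diaconis and D.~Freedman, Finite exchangeable sequences, \emph{Ann. Probab.} 8 (1980).
\bibitem{DHT} O.~Diekmann, H.~Heijmans and H.~Thieme, On the stability of the cell size distribution, \emph{J. Math. Biol.} 19 (1984).
\bibitem{DH} M.~Doumic and M.~Hoffmann, Individual and population approaches for calibrating division rates in population dynamics: application to the bacterial cell cycle, arXiv:2108.13155.
\bibitem{DHKR} M.~Doumic, M.~Hoffmann, N.~Krell and L.~Robert, Statistical estimation of a growth-fragmentation model observed on a genealogical tree, \emph{Bernoulli} 21 (2015).
\bibitem{DHRR} M.~Doumic, M.~Hoffmann, P.~Reynaud-Bouret and V.~Rivoirard, Nonparametric estimation of the division rate of a size-structured population, \emph{SIAM J. Numer. Anal.} 50 (2012); arXiv:1103.4226.
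\bibitem{DOR} M.~Doumic, A.~Olivier and L.~Robert, Estimating the division rate from indirect measurements of single cells, arXiv:1907.05108.
\bibitem{HN} Y.~Han and J.~Niles-Weed, Approximate independence of permutation mixtures, arXiv:2408.09341.
\bibitem{Ha} T.~E.~Harris, \emph{The Theory of Branching Processes}, Springer, 1963.
\bibitem{HPRT} V.~H.~Hoang, T.~M.~Pham Ngoc, V.~Rivoirard and V.~C.~Tran, Nonparametric estimation of the fragmentation kernel based on a PDE stationary distribution approximation, arXiv:1710.09172.
\bibitem{HO} M.~Hoffmann and A.~Olivier, Nonparametric estimation of the division rate of an age dependent branching process, \emph{Stochastic Process. Appl.} 126 (2016).
\bibitem{HDS} S.~Hormoz, N.~Desprat and B.~Shraiman, Inferring epigenetic dynamics from kin correlations, \emph{Proc. Natl. Acad. Sci. USA} 112 (2015).
\bibitem{KS} H.~Kesten and B.~Stigum, Additional limit theorems for indecomposable multidimensional Galton--Watson processes, \emph{Ann. Math. Statist.} 37 (1966).
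\bibitem{KHJ} I.~Kontoyiannis, P.~Harremo\"es and O.~Johnson, Entropy and the law of small numbers, \emph{IEEE Trans. Inform. Theory} 51 (2005).
\bibitem{Ma} A.~Marguet, Uniform sampling in a structured branching population, \emph{Bernoulli} 25 (2019).
\bibitem{PZ} B.~Perthame and J.~Zubelli, On the inverse problem for a size-structured population model, \emph{Inverse Problems} 23 (2007).
\bibitem{Ro} B.~A.~Rogozin, An estimate for concentration functions, \emph{Theory Probab. Appl.} 6 (1961).
\bibitem{St} A.~J.~Stam, Distance between sampling with and without replacement, \emph{Statist. Neerlandica} 32 (1978).
\bibitem{Ts} A.~B.~Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.
\end{thebibliography}
\end{document}
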